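\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Cl}{Cl}
\newcommand*{\G}{\mathcal G}
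\newcommand*{\A}{\mathcal A}
\newcommand*{\V}{\mathcal V}
\newcommand*{\E}{\mathcal E}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\CO}{\mathrm C_0}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\T}{\mathrm T}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title[Patched vector bundles and Kasparov theory]{Patched vector bundles, topological index maps\\ and Kasparov theory for commutative \(\Cst\)-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\G\) be a proper, locally compact groupoid with Haar system. We describe \(\G\)-equivariant Kasparov theory by correspondences on the whole category of separable commutative \(\G\)-\(\Cst\)-algebras. The spaces need not be manifolds, finite-dimensional, or open over the object space, and nothing is assumed about equivariant vector bundles. We replace vector bundles by patched vector bundles, whose rank may jump, and prove a Thom isomorphism and an embedding theorem for them. We replace an arbitrary space by a space of measures on it, and then convert every Kasparov cycle into a correspondence by an explicit construction. The embedding theorem also gives a topological index map for every equivariant family of manifolds, and this map agrees with the analytic index. This solves a problem left open by Emerson and Meyer.
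\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Baum and Douglas~\cite{BD} described \(\K\)-homology by manifolds with vector bundles. Connes and Skandalis~\cite{CS} extended their cycles to correspondences, which are meant to describe \(\KK_*(\CO(X),\CO(Y))\) as a bordism group and the Kasparov product as an intersection product. For \(\K\)-homology, the description is known for finite complexes, also with an action of a compact Lie group~\cite{BHS,BOSW}. The most general bivariant result is due to Emerson and Meyer~\cite{EMemb,EMcor}. They work equivariantly for a proper groupoid~\(\G\) with object space~\(Z\), and they need a normally non-singular map from~\(X\) to \(Z\) or \(Z\times[0,1)\). Roughly speaking, \(X\) must be a bundle of smooth manifolds after stabilisation, and it must embed into a \(\G\)-vector bundle over~\(Z\). In this article, we remove both assumptions.

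The embedding assumption already obstructs index theory. The topological index of Atiyah and Singer~\cite{AS} starts from an embedding, and so do its equivariant versions in \cite{NT,EMemb}. Groupoids with finite stabilisers tend to have enough vector bundles for this~\cite{Pardon}, but others do not. A bundle of tori over the circle with hyperbolic monodromy acts trivially on all its vector bundles, so that its translation action on itself cannot be embedded. Actions of compact groups with infinitely many orbit types cannot be embedded either. The analytic index exists in such cases (see \cite{Paterson,EMdual}), and~\cite{EMemb} leaves open how to define a topological one.

Vector bundles do exist locally. A \emph{patched vector bundle} is a locally finite family of equivariant vector bundles over invariant open subsets. Its fibre at a point is the sum of those bundles that are defined there. We introduce \(\K\)-theory for open subsets of such an object. A class is a family of Fredholm operators on each stratum of constant rank; where a summand appears, the family is multiplied by the Thom class of that summand. The Thom isomorphism survives in this setting (Theorem~\ref{the:Thom}), and every family of manifolds embeds into a patched vector bundle after multiplication with an interval (Corollary~\ref{cor:tubular}). The construction of Atiyah and Singer then yields a class \(f!\) for \emph{every} equivariant \(\K\)-oriented submersion \(f\colon X\to Y\). We prove in Theorem~\ref{the:index} that
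\[
f! = D_f\qquad\text{in }\KK^{\G\ltimes Y}_*\bigl(\CO(X),\CO(Y)\bigr),
\]
where~\(D_f\) is the class of the family of Dirac operators.

Our correspondences from~\(X\) to~\(Y\) consist of an open subset~\(M\) of a product of patched vector bundles over~\(Y\), a map \(M\to X\), and a \(\K\)-theory class on~\(M\) with \(X\)-compact support. Let \(\Cor^\G(X,Y)\) be the set of correspondences modulo bordism and Thom modification. Theorem~\ref{the:main} identifies it with Kasparov's group whenever measures on the fibres of~\(X\) that are close to point masses have barycentres in~\(X\). This covers all bundles of smooth manifolds. More importantly, it covers the space~\(\Omega X\) of those fibrewise measures of mass at most one on an \emph{arbitrary} space~\(X\) that are neither zero nor Dirac measures. This space is \(\KK^\G\)-equivalent to \(X\times\R\). We arrive at our main result, Corollary~\ref{cor:all}:
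\[
\Cor^\G(\Omega X,\Omega Y)\cong \KK^\G_0\bigl(\CO(X),\CO(Y)\bigr)
\qquad\text{for all \(\G\)-spaces \(X\) and~\(Y\),}
\]
and the Kasparov product corresponds to the fibre product of correspondences. The same description follows for proper actions of arbitrary locally compact groups and for arbitrary actions of groups with the Haagerup property.

Thus we depart from the classical cycles in two ways: the rank may jump, and~\(X\) may have to be replaced by~\(\Omega X\). Examples \ref{exa:torus} and~\ref{exa:sequence} show that neither change can be omitted.

The proof in~\cite{EMcor} uses a Poincar\'e dual of~\(X\). No dual exists in our generality, because \(\KK^\G(\CO(X),{-})\) need not be half-exact (Example~\ref{exa:closed}). We build the space~\(M\) and the map \(M\to X\) from the given Kasparov cycle instead, using its spectral measures. This gives an explicit inverse to the map from correspondences to Kasparov theory.

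Several ingredients come from earlier work. The Bott maps between Euclidean spaces of different dimensions are those of Higson, Kasparov and Trout~\cite{HKT}, used for groupoids by Tu~\cite{TuBC}. Bott elements centred along an embedding appear in Yu's work~\cite{Yu}. The form of our cycles and the uniqueness argument for the Dirac class follow \cite{EMcor,EMemb}, and spaces of measures replace general spaces in the construction of universal proper actions in~\cite{KS}. There are also related results in other theories. The \(\K\)-homology of a compact metric space is a Steenrod homology theory~\cite{KKS}. If \(\G\) is just a space, Bunke~\cite{Bunke} identifies E-theory over it with a category of sheaves; Example~\ref{exa:closed} shows that Kasparov theory behaves differently. For Lie groupoids, Cnossen~\cite{Cnossen} constructs transfers in stable homotopy theory by descent.

\smallskip

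Section~\ref{sec:prelim} fixes our conventions. Section~\ref{sec:patched} introduces patched vector bundles and proves their Thom isomorphism, and Section~\ref{sec:embedding} proves the embedding theorem. We define correspondences in Section~\ref{sec:cor} and compare them with Kasparov theory in Section~\ref{sec:comparison}. Section~\ref{sec:index} contains the index theorem.

\section{Preliminaries on groupoids and Kasparov theory}
\label{sec:prelim}

Throughout, \(\G\) is a proper, second countable, locally compact, Hausdorff groupoid with object space~\(Z\) and Haar system \((\lambda^z)_{z\in Z}\). All \(\G\)-spaces are second countable, locally compact and Hausdorff, and all \(\Cst\)-algebras are separable and complex. If~\(W\) is a \(\G\)-space, then \(\G\ltimes W\) satisfies the same assumptions as~\(\G\). We write~\(X_z\) for the fibre of~\(X\) over \(z\in Z\). Smooth \(\G\)-manifolds are bundles of smooth manifolds over~\(Z\) with a fibrewise smooth action, as in~\cite{EMemb}.

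The orbit map \(W\to\G\backslash W\) is open, and the orbit space is again second countable, locally compact and Hausdorff. Hence there are invariant partitions of unity, and each invariant open subset is the set where some invariant continuous function \(W\to[0,1]\) is non-zero. A \emph{height function} is an invariant continuous function \(h\colon W\to[0,\infty)\) that is proper on \(\G\backslash W\). Height functions exist, and their sublevel sets are proper over~\(Z\) because~\(\G\) is proper. We may average over~\(\G\) using a continuous, invariant family of compactly supported probability measures on the range fibres \cite[Lemma 2.16]{EMemb}.

Let \(\one\defeq\CO(Z)\). The symbol~\(\otimes\) denotes tensor products over~\(Z\) and exterior products of Kasparov classes, and \(\otimes_W\) denotes the same over~\(W\). Kasparov products are written as compositions. We use Le Gall's theory \(\KK^\G\) from~\cite{LeGall}, with its base change and forgetful functors (see also~\cite{EMdual}), and the following standard facts.
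\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Classes are homotopy classes of cycles \((\E,\varphi,F)\). The product of two cycles is a cycle on the tensor product of their Hilbert modules, whose operator satisfies a connection and a positivity condition. Any two such operators are joined by an operator homotopy on that module \cite{Skandalis,LeGall}. The two conditions do not involve the groupoid, and they survive evaluation of homotopies.
\item\label{K2} An extension with an equivariant, \(\CO(Z)\)-linear, completely positive, contractive section is called \emph{semi-split}. It induces long exact sequences \cite[\S7]{TuNov}.
\item\label{K3} The Thom class of a Hermitian \(\G\)-vector bundle over~\(W\) is invertible in \(\KK^{\G\ltimes W}\) \cite[\S7]{LeGall}.
\end{enumerate}

If~\(D\) is a \(\G\ltimes X\)-\(\Cst\)-algebra, then \(\CO(X)\) acts on Hilbert \(D\)-modules through central multipliers of~\(D\). Every class in \(\KK^{\G\ltimes X}(\CO(X),D)\) has a representative in which~\(\varphi\) is this action, and we always choose such representatives.

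\begin{lemma}
\label{lem:central}
Let \(R\to S\) be a proper \(\G\)-map, \(\Gamma\) a \(\G\)-space over~\(S\), and \(D\) a \(\G\ltimes R\)-\(\Cst\)-algebra. Any cycle \((\E,\varphi,F)\) for \(\KK^{\G\ltimes S}(\CO(\Gamma),D)\) extends canonically to a cycle \((\E,\tilde\varphi,F)\) for \(\KK^{\G\ltimes R}(\CO(\Gamma\times_S R),D)\).
\end{lemma}

\begin{proof}
Functions on~\(R\) act on~\(\E\) and commute with all adjointable operators. Together with~\(\varphi\), they define a representation~\(\tilde\varphi\) of \(\CO(\Gamma)\otimes_S\CO(R)\). This algebra contains \(\CO(\Gamma)\) because \(R\to S\) is proper. The compactness conditions for a cycle remain true when \(\varphi(a)\) is multiplied by a function on~\(R\).
\end{proof}

We also use the usual description of odd classes by self-adjoint sections. Let \(O\to X\) be a \(\G\)-map and~\(D\) a \(\G\ltimes O\)-\(\Cst\)-algebra with unital fibres. Let~\(C\) be an invariant, continuous, self-adjoint section of~\(D\) such that~\(C^2\) is a scalar function whose zero set is proper over~\(X\). Then \(C/\abs{C}\), cut off near the zeros, defines a class \([C]\in\KK_1^{\G\ltimes X}(\CO(X),D)\). It is homotopy invariant and comes from the restriction of~\(D\) to any invariant open neighbourhood of the zero set. The coordinate~\(s\) on~\(\R\) gives the Bott generator~\([s]\). The product of~\([s]\) with the class of an odd self-adjoint endomorphism~\(c\) of a bundle with grading~\(\gamma\) is \([s\gamma+c]\), up to Morita equivalence.

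\section{Patched vector bundles}
\label{sec:patched}

\subsection{Bott maps}

Let~\(V\) be a finite-dimensional Hermitian vector space. Let~\(\gamma\) be the grading operator on the exterior algebra~\(\Lambda V\), and let \(c(v)\) be the sum of exterior multiplication by~\(v\) and its adjoint. The operator
\[
C_V(s,v)\defeq s\gamma+c(v),\qquad s\in\R,\ v\in V,
\]
is self-adjoint with square \(s^2+\norm v^2\). Let \(A(V)\defeq\CO(\R\times V,\End\Lambda V)\), viewed as an ungraded \(\Cst\)-algebra.

Let \(V=V'\oplus V''\). The wedge product identifies \(\Lambda V'\otimes\Lambda V''\) with~\(\Lambda V\), and
\begin{equation}
\label{eq:C}
C_V(s,v'+v'')=\gamma'\otimes C_{V''}(s,v'')+c(v')\otimes1.
\end{equation}
The \emph{Bott map} \(\beta\colon A(V')\to A(V)\) is the non-degenerate \(^*\)-homomorphism with
\[
\beta(f\otimes a)(s,v'+v'')\defeq a(v')\otimes f\bigl(C_{V''}(s,v'')\bigr)
\]
for \(f\in\CO(\R)\) and \(a\in\CO(V',\End\Lambda V')\). For \(u\in V'\), it fixes the multiplier \(c(u)\), and it maps \(C_{V'}(s,v'-u)\) to \(C_V(s,v-u)\) by~\eqref{eq:C}. It follows that a composite of Bott maps is a Bott map.

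Let \(E\colon A(V)\to A(V')\) restrict a function to \(\R\times V'\) and compress its values to \(\Lambda V'\subseteq\Lambda V\). This is a completely positive contraction. We have \(E\beta=\mathrm{id}\) because \(C_{V''}(s,0)\) acts on \(1\in\Lambda V''\) as the scalar~\(s\). Evaluation on elementary tensors also shows that the following two composites agree:
\begin{equation}
\label{eq:square}
\begin{aligned}
&A(V_0\oplus V_1)\xrightarrow{\beta}A(V_0\oplus V_1\oplus V_2)\xrightarrow{E}A(V_0\oplus V_2),\\
&A(V_0\oplus V_1)\xrightarrow{E}A(V_0)\xrightarrow{\beta}A(V_0\oplus V_2).
\end{aligned}
\end{equation}

\subsection{The algebra and the total space}

\begin{definition}
A \emph{patched vector bundle} over a \(\G\)-space~\(W\) is a countable family \(\V=(U_i,V_i)_i\) of \emph{patches}, where \((U_i)\) is a locally finite family of invariant open subsets of~\(W\) and~\(V_i\) is a Hermitian \(\G\)-vector bundle over~\(U_i\).
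\end{definition}

For a finite set~\(I\) of indices, let~\(V_I\) be the sum of the~\(V_i\), \(i\in I\), over \(U_I\defeq\bigcap_{i\in I}U_i\); here \(U_\emptyset=W\). Let \(I(w)\defeq\{i\mid w\in U_i\}\), and let~\(\V_w\) be the fibre of~\(V_{I(w)}\) at~\(w\). Let
\[
A_I\defeq\CO(\R\times\abs{V_I},\End\Lambda V_I),
\]
where \(\abs{V_I}\) is the total space. We embed~\(A_I\) into \(\prod_{w\in W}A(\V_w)\) using Bott maps over~\(U_I\) and zero elsewhere. Then \(A_I\cdot A_J\subseteq A_{I\cup J}\). So the closed linear span \(\A(\V)\) of all~\(A_I\) is a \(\Cst\)-algebra.

If \(a\in A_I\) and \(w\notin U_I\), then \(\norm{a(w')}\to0\) for \(w'\to w\). If \(w\in U_I\), then~\(a\) comes from a continuous section of \(A(V_{I(w)})\) near~\(w\). Hence all elements of \(\A(\V)\) have continuous norm functions, and \(\A(\V)\) is a \(\G\ltimes W\)-\(\Cst\)-algebra with fibres \(A(\V_w)\). The construction commutes with base change.

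The scalar functions in the algebras~\(A_I\) that are even in~\(s\) span a non-degenerate central subalgebra of \(\A(\V)\), because~\(\beta\) maps \(f(s^2,v')\) to \(f(s^2+\norm{v''}^2,v')\). Its spectrum is the \emph{total space}
\[
\abs\V=\{(w,r,v)\mid w\in W,\ r\ge0,\ v\in\V_w\},\qquad r=\abs s.
\]
This is a \(\G\)-space. Its topology is the coarsest one for which \(w\), the function \(\varrho\defeq r^2+\norm v^2\), and the components~\(v_i\) over~\(U_i\) are continuous. The map \((w,\varrho)\colon\abs\V\to W\times[0,\infty)\) is proper. In other words, the length of a disappearing component of~\(v\) is absorbed into~\(r\).

Thus \(\A(\V)\) is a \(\G\ltimes\abs\V\)-\(\Cst\)-algebra. Its fibre at \((w,r,v)\) consists of one or two copies of \(\End\Lambda\V_w\), according to whether \(r=0\) or \(r>0\). The average of the normalised traces at \(s=\pm r\) commutes with Bott maps, because \(C_{V''}\) has trace zero for \(V''\ne0\). So it defines an equivariant, positive, \(\CO(\abs\V)\)-linear contraction
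\begin{equation}
\label{eq:trace}
\tr\colon\A(\V)\to\CO(\abs\V),
\end{equation}
which is faithful on each fibre.

\subsection{The Thom isomorphism}

\begin{theorem}
\label{the:Thom}
The inclusion \(\beta\colon\CO(W\times\R)=A_\emptyset\to\A(\V)\) is invertible in \(\KK^{\G\ltimes W}\) for every patched vector bundle~\(\V\) over~\(W\).
\end{theorem}

\begin{proof}
For a single patch \((W,V)\), the map~\(\beta\) sends~\([s]\) to \([s\gamma+c(v)]\), the product of~\([s]\) with the Thom class. So it is invertible by~\ref{K3}.

Next we treat finitely many patches by induction, for all~\(W\) at once. Remove one patch \((U,V)\) from~\(\V\), and let~\(\A'\) be the algebra of the remaining family. Let \(\A\defeq\A(\V)\), let \(j\colon\A'\to\A\) be the inclusion, and let \(J\defeq\A|_U\) and \(J'\defeq\A'|_U\). It suffices to show that~\(j\) is invertible.

Writing~\(V\) as the first summand of each fibre, we identify
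\[
J\cong\CO(\abs V,\End\Lambda V)\otimes_U J'.
\]
Then \(\beta|_U\) is the Bott map for the single bundle~\(V\), followed by the tensor product of an identity map with the Bott map into~\(J'\). Both are invertible, the second by induction. Hence \(j\colon J'\to J\) is invertible.

By~\eqref{eq:square}, the fibrewise compressions define an equivariant, \(\CO(W)\)-linear, completely positive contraction \(E\colon\A\to\A'\). It satisfies \(a-jE(a)\in J\) for all \(a\in\A\). Let
\[
B\defeq\{(a',a)\in\A'\oplus\A\mid a-j(a')\in J\}.
\]
The first projection has kernel~\(J\) and the multiplicative section \(\sigma(a')\defeq(a',j(a'))\). Thus, for any~\(D\),
\[
\KK_*^{\G\ltimes W}(D,B)=\sigma_*\KK_*^{\G\ltimes W}(D,\A')\oplus\KK_*^{\G\ltimes W}(D,J).
\]
The second projection \(q\colon B\to\A\) is semi-split by \(a\mapsto(E(a),a)\). Its kernel is the image of \(\kappa\colon J'\to B\), \(a'\mapsto(a',0)\). On~\(J'\), the homomorphism~\(\sigma\) is the orthogonal sum of~\(\kappa\) and \(a'\mapsto(0,j(a'))\). So the second component of~\(\kappa_*\) is the isomorphism~\(-j_*\). Therefore, \(\kappa_*\) is injective and its image is a complement for the image of~\(\sigma_*\). The long exact sequence for~\(q\) now shows that \(q_*\sigma_*=j_*\) is bijective. This finishes the induction.

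In general, let~\(C\) be the mapping cone of~\(\beta\). We must show that \(C\cong0\) in \(\KK^{\G\ltimes W}\). Choose a height function~\(h\) on~\(W\) and let
\[
W_0\defeq h^{-1}\Bigl(\bigcup_{k\ge0}[4k,4k+3]\Bigr),\qquad
W_1\defeq h^{-1}\Bigl(\bigcup_{k\ge0}[4k+2,4k+5]\Bigr).
\]
Each of \(W_0\), \(W_1\) and \(W_0\cap W_1\) is a disjoint union of cocompact pieces, and each piece meets only finitely many patches. So~\(C\) is \(\KK\)-contractible over each piece. Taking direct sums of the contracting homotopies, we see that it is \(\KK\)-contractible over all three sets. Let
\[
W'\defeq W_0\times\{0\}\;\cup\;(W_0\cap W_1)\times[0,1]\;\cup\;W_1\times\{1\}.
\]
The interiors of \(W_0\) and~\(W_1\) cover~\(W\), so a partition of unity provides an equivariant section of \(W'\to W\). Since the fibres are intervals, this map is a proper homotopy equivalence over~\(W\). Linear interpolation in the \([0,1]\)-coordinate semi-splits the extension
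\[
C|_{W_0\cap W_1}\otimes\CO(0,1)\rightarrowtail C\otimes_W\CO(W')\twoheadrightarrow C|_{W_0}\oplus C|_{W_1}.
\]
Its ends vanish in \(\KK^{\G\ltimes W}\). Hence so does its middle term, which is equivalent to~\(C\).
\end{proof}

\section{Equivariant embeddings}
\label{sec:embedding}

We begin with a local statement. The local existence of representations behind it is well known; see~\cite{Trentinaglia} for more general results.

\begin{lemma}
\label{lem:local}
Let~\(X\) be a \(\G\)-space and let \(x\ne x'\) lie in~\(X_z\). There are a patch \((U,V)\) with \(z\in U\) and a \(\G\)-map \(\iota\colon X|_U\to\abs V\) with \(\iota(x)\ne\iota(x')\). If~\(X\) is a smooth \(\G\)-manifold, we may take~\(\iota\) fibrewise smooth. In that case, there is also such a smooth map whose derivative does not vanish on a given non-zero tangent vector at~\(x\).
\end{lemma}

\begin{proof}
Let~\(H\) be the continuous field with fibres \(L^2(\G^z,\lambda^z)\) and the left translation action. For \(a\in\mathrm C_c(X)\), let \(j_a(x)(g)\defeq a(g^{-1}x)\). By properness, \(j_a\) is a continuous equivariant map \(X\to H\). It is fibrewise smooth if~\(a\) is.

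Choose~\(a\) with \(a(x)\ne a(x')\), or with non-zero derivative along the given vector. Let~\(\zeta_z\) be \(j_a(x)-j_a(x')\), or the derivative of~\(j_a\) along that vector. This is a function in \(\mathrm C_c(\G^z)\) that does not vanish at the unit. Extend it to \(\zeta\in\mathrm C_c(\G)\), which we view as a section of~\(H\). For \(g\in\G\), let~\(g\zeta\) be the translate of its value at the source of~\(g\). Put
\[
T_{z'}\defeq\int_{\G^{z'}}\lvert g\zeta\rangle\langle g\zeta\rvert\,\mathrm d\lambda^{z'}(g),\qquad z'\in Z.
\]
These operators have a continuous integral kernel whose support is proper over~\(Z\). So they form an invariant, norm continuous family of positive compact operators. Since~\(\lambda^z\) has full support, \(T_z\zeta_z\ne0\).

Choose \(\varepsilon>0\) outside the spectrum of~\(T_z\) such that the spectral projection \(\Pi_z\) of~\(T_z\) for \((\varepsilon,\infty)\) does not annihilate~\(\zeta_z\). The set~\(U\) of all~\(z'\) for which~\(\varepsilon\) is not in the spectrum of~\(T_{z'}\) is open and invariant. Over~\(U\), the projections \(\Pi_{z'}\) have finite rank and are norm continuous. Their ranges form a \(\G\)-vector bundle~\(V\), and \(\iota\defeq\Pi\circ j_a\) has the required property.
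\end{proof}

\begin{definition}
Let \(p\colon L\to W\) be a \(\G\)-map and~\(\V\) a patched vector bundle over~\(W\). A \emph{map} \(\iota\colon L\to\V\) is an equivariant family of vectors \(\iota(x)\in\V_{p(x)}\) that is a continuous map into \(\abs{V_{I(w)}}\) over some neighbourhood of each \(w\in W\). Fibrewise smooth maps are defined in the same way.
\end{definition}

\begin{theorem}
\label{the:embedding}
Let \(p\colon L\to W\) be a proper \(\G\)-map.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given an open covering~\(\mathcal O\) of~\(L\), there are a patched vector bundle~\(\V\) over~\(W\) and a map \(\iota\colon L\to\V\) with the following property. If~\(B\) is a subset of a fibre of~\(p\) and \(\iota(B)\) has diameter at most~\(2\), then some \(\G\)-translate of~\(B\) lies in a member of~\(\mathcal O\).
\item If~\(L\) is a closed invariant subset of a smooth \(\G\ltimes W\)-manifold~\(X\), then there are a patched vector bundle~\(\V\) and a fibrewise smooth map \(\iota\colon X\to\V\) that is injective on each fibre of~\(L\) and has injective derivative at all points of~\(L\).
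\end{enumerate}
\end{theorem}

\begin{proof}
We first solve both problems near a point \(w\in W\), using Lemma~\ref{lem:local} for \(\G\ltimes W\).

For~(a), choose a metric on the compact space~\(L_w\) and a Lebesgue number~\(\delta\) for its covering by~\(\mathcal O\). The pairs of points at distance at least~\(\delta\) form a compact set. A sufficiently large multiple of a finite direct sum of maps from the lemma therefore gives a map~\(\iota^w\), defined over an invariant neighbourhood of~\(w\), with \(\norm{\iota^w(x)-\iota^w(x')}>2\) for all these pairs. So any compact \(B\subseteq L_w\) whose image has diameter at most~\(2\) lies in a member of~\(\mathcal O\). The same holds in all nearby fibres. Otherwise there would be counterexamples \(B_n\subseteq L_{w_n}\) with \(w_n\to w\). Since~\(p\) is proper, a subsequence converges in the Hausdorff topology to a compact subset of~\(L_w\) whose image has diameter at most~\(2\). This limit lies in a member of~\(\mathcal O\), and then so does~\(B_n\) for large~\(n\), a contradiction. By equivariance, \(\iota^w\) solves~(a) over an invariant open neighbourhood of~\(w\).

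For~(b), a finite direct sum of maps from the lemma has injective derivative on~\(L_w\). It separates distinct points that are close to each other. Finitely many further summands separate the remaining pairs in~\(L_w\). By compactness, the resulting map~\(\iota^w\) keeps both properties on nearby fibres of~\(L\), and hence over an invariant open neighbourhood of~\(w\).

In both cases, choose a locally finite invariant refinement \((U_i)\) of the covering by these neighbourhoods, and denote the corresponding local solutions by \(\iota_i\colon L|_{U_i}\to\abs{V_i}\). In case~(b), they are defined on \(X|_{U_i}\). Choose invariant functions \(\chi_i\colon W\to[0,1]\) with closed supports inside~\(U_i\) and \(\max_i\chi_i=1\). Then \(\iota\defeq(\chi_i\iota_i)_i\) is a map to \(\V\defeq(U_i,V_i)_i\). Over each point of~\(W\), one of its components is a local solution. So~\(\iota\) is a solution.
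\end{proof}

\section{Correspondences}
\label{sec:cor}

\subsection{K-theory for patched vector bundles}

To handle spaces that are not cocompact, we let the patches depend on an additional real parameter.

\begin{definition}
A \emph{model} is a finite sequence \(P=(\V_1,\dots,\V_k)\), \(k\ge0\), of patched vector bundles over \(Z\times\R\). We put
\[
\abs P\defeq\abs{\V_1}\times_Z\dots\times_Z\abs{\V_k},\qquad
\A_P\defeq\A(\V_1)\otimes\dots\otimes\A(\V_k).
\]
The \emph{Thom class} \(\tau_P\in\KK^\G_0(\one,\A_P)\) is the exterior product of the classes obtained by applying \(\beta\colon\CO(Z\times\R^2)\to\A(\V_i)\) to the Bott class of~\(\R^2\). We write \(PP'\) for the concatenation of two models.
\end{definition}

The class~\(\tau_P\) is invertible by Theorem~\ref{the:Thom}, and \(\tau_{PP'}=\tau_P\otimes\tau_{P'}\).

Let~\(M\) be an invariant open subset of \(\abs P\times_ZY\), and let~\(\A_M\) be the corresponding ideal in \(\A_P\otimes\CO(Y)\). Given a \(\G\)-map \(b\colon M\to X\), the \emph{\(\K\)-theory of~\(M\) with \(X\)-compact support} is
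\[
\RK^*_{\G,X}(M)\defeq\KK_*^{\G\ltimes X}\bigl(\CO(X),\A_M\bigr).
\]

\begin{remark}
This is the definition of~\cite{EMK}, with coefficients in a bundle of finite-dimensional algebras, and it is topological in the same sense. A cycle is just a pair \((\E,F)\). The commutator condition on~\(F\) is empty, since \(\CO(X)\) acts by scalar functions. By the Equivariant Stabilisation Theorem, as in \cite[\S3]{EMK}, a cycle may be taken to be an equivariant continuous family of Fredholm operators over~\(M\) that becomes unitary at infinity in \(b^{-1}(K)\) for each compact \(K\subseteq X\). Where the sets~\(I(w)\) are constant, \(\A_M\) is Morita equivalent to the algebra of functions on an open subset of an ordinary vector bundle, and we have an ordinary Fredholm family. Continuity across the boundary of~\(U_i\) says that, near this boundary, the family approaches a product with the Thom class of~\(V_i\).
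\end{remark}

\subsection{Equivalence of correspondences}

\begin{definition}
A \emph{correspondence} from~\(X\) to~\(Y\) is a quadruple \(\Psi=(P,M,b,\xi)\), where~\(P\) is a model, \(M\subseteq\abs P\times_ZY\) is open and invariant, \(b\colon M\to X\) is a \(\G\)-map, and \(\xi\in\RK^0_{\G,X}(M)\).

The \emph{Thom modifications} of~\(\Psi\) along a model~\(P'\) are
\[
(PP',\ M\times_Z\abs{P'},\ b,\ \xi\otimes\tau_{P'})\quad\text{and}\quad
(P'P,\ \abs{P'}\times_ZM,\ b,\ \tau_{P'}\otimes\xi),
\]
where~\(b\) is composed with the projection to~\(M\). A \emph{bordism} is a correspondence from~\(X\) to \(Y\times[0,1]\); it connects its restrictions to \(0\) and~\(1\). Let \(\Cor^\G(X,Y)\) be the set of correspondences modulo the equivalence relation generated by Thom modification and bordism.
\end{definition}

These are the special correspondences of~\cite{EMcor}, with models in place of vector bundles over~\(Z\). We only discuss degree~\(0\); for degree~\(1\), replace~\(Y\) by \(Y\times\R\).

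\begin{example}
\label{exa:enlarge}
Let \(M\subseteq M'\) be open, let \(b'\colon M'\to X\) extend~\(b\), and let~\(\xi'\) be the image of~\(\xi\) in \(\RK^0_{\G,X}(M')\). Then \((P,M,b,\xi)\) and \((P,M',b',\xi')\) are bordant. To see this, push the constant family~\(\xi\) forward from \(M\times[0,1]\) to \(M\times[0,1]\cup M'\times(0,1]\).
\end{example}

Forgetting the \(X\)-structure and including~\(\A_M\) into \(\A_P\otimes\CO(Y)\), we turn~\(\xi\) into a class
\[
\Psi_*\in\KK_0^\G\bigl(\CO(X),\A_P\otimes\CO(Y)\bigr).
\]
We define \(\KK(\Psi)\defeq(\tau_P\otimes1_Y)^{-1}\circ\Psi_*\). This class is unchanged by bordism and Thom modification, so that we get a map
\begin{equation}
\label{eq:map}
\KK\colon\Cor^\G(X,Y)\to\KK^\G_0\bigl(\CO(X),\CO(Y)\bigr).
\end{equation}

\subsection{Composition}

Let \(\Psi_j=(P_j,M_j,b_j,\xi_j)\) for \(j=1,2\) be correspondences from~\(X\) to~\(Y\) and from~\(Y\) to~\(U\). The fibre product \(M\defeq M_1\times_YM_2\) is an open subset of \(\abs{P_1P_2}\times_ZU\), and \(\A_M=\A_{M_1}\otimes_Y\A_{M_2}\). Let \(b\colon M\to M_1\to X\) be the obvious map. Let
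\[
\xi\defeq(1_{\A_{M_1}}\otimes_Y\xi_2)\circ\xi_1\in\RK^0_{\G,X}(M)
\]
be the cup product of \(\xi_1\) and~\(\xi_2\). We define \(\Psi_2\circ\Psi_1\defeq(P_1P_2,M,b,\xi)\). The identity correspondence on~\(X\) has the empty model, \(M=X\), \(b=\mathrm{id}\) and \(\xi=1\).

\begin{lemma}
\label{lem:functor}
\(\KK(\Psi_2\circ\Psi_1)=\KK(\Psi_2)\circ\KK(\Psi_1)\).
\end{lemma}

\begin{proof}
The exterior product over~\(Y\) is natural for the inclusion \(\A_{M_1}\subseteq\A_{P_1}\otimes\CO(Y)\). Hence \((\Psi_2\circ\Psi_1)_*=(1_{\A_{P_1}}\otimes\Psi_{2*})\circ\Psi_{1*}\). Now substitute \(\Psi_{j*}=\tau_{P_j}\otimes\KK(\Psi_j)\).
\end{proof}

\section{Comparison with Kasparov theory}
\label{sec:comparison}

\subsection{Barycentric spaces}

For a \(\G\)-space~\(X\), let \(Q(X)\) be the set of pairs \((z,\mu)\), where~\(\mu\) is a positive measure on~\(X_z\) of mass at most~\(1\). We usually omit~\(z\). This is a closed subset of the product of~\(Z\) with the weak\(^*\)-compact unit ball of \(\CO(X)^*\). So it is a \(\G\)-space that is proper over~\(Z\). Let \(\Prob(X)\subseteq Q(X)\) be the subspace of probability measures, which need not be locally compact. We embed~\(X\) into it by \(x\mapsto\delta_x\).

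\begin{definition}
A \(\G\)-space~\(X\) is \emph{barycentric} if there are an invariant open neighbourhood~\(N\) of~\(X\) in \(\Prob(X)\) and an equivariant continuous retraction \(\bary\colon N\to X\).
\end{definition}

\begin{example}
Smooth \(\G\)-manifolds are barycentric. Choose an invariant Riemannian metric with distance function~\(d\). Choose a bounded, invariant, continuous function \(\varepsilon>0\) so small that the closed balls of radius \(3\varepsilon(x)\) around~\(x\) form a proper neighbourhood of the diagonal, and probability measures on each of them have a unique Riemannian centre of mass~\cite{Karcher}. Let
\[
\psi_\mu(x)\defeq\Bigl(\int\bigl(1-d(x,x')/\varepsilon(x)\bigr)_+\,\mathrm d\mu(x')-\tfrac12\Bigr)_+.
\]
If \(\psi_\mu(x)>0\), then the ball of radius \(\varepsilon(x)\) around~\(x\) carries more than half of the mass of~\(\mu\). Any two such balls meet, so \(\psi_\mu\cdot\mu\) lives on a ball of radius \(3\varepsilon(x)\) around some~\(x\). Let~\(N\) be the set where \(\psi_\mu\cdot\mu\ne0\), and let \(\bary(\mu)\) be the centre of mass of the normalisation of \(\psi_\mu\cdot\mu\).
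\end{example}

Let \(Q^\times(X)\subseteq Q(X)\) be the open subset of non-zero measures. It contains~\(X\) as a closed subset. Let
\[
\Omega X\defeq Q^\times(X)\setminus X.
\]

\begin{proposition}
\label{pro:Omega}
The \(\G\)-space \(\Omega X\) is barycentric. The closed embedding
\[
X\times(0,1)\to\Omega X,\qquad (x,\lambda)\mapsto\lambda\delta_x,
\]
induces a \(\KK^\G\)-equivalence \(\CO(\Omega X)\to\CO(X\times(0,1))\).
\end{proposition}

\begin{proof}
For \(a\in\CO(X)\), the function \(\hat a(\mu)\defeq\int a\,\mathrm d\mu\) belongs to \(\CO(Q^\times(X))\). Integration of these functions defines an equivariant map \(\Prob(\Omega X)\to Q(X)\) that sends the Dirac measure at~\(\mu\) to~\(\mu\). It is continuous because weak\(^*\)-convergence within the set of probability measures implies convergence on all bounded continuous functions. We let~\(N\) be the preimage of the open set~\(\Omega X\).

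The map \(a\mapsto\hat a\) semi-splits the extension
\[
\CO(\Omega X)\rightarrowtail\CO(Q^\times(X))\twoheadrightarrow\CO(X).
\]
Its middle term is contractible by scaling measures. Restriction along the proper map \((x,\lambda)\mapsto\lambda\delta_x\) is a morphism from this extension to the cone extension
\[
\CO(X\times(0,1))\rightarrowtail\CO(X\times(0,1])\twoheadrightarrow\CO(X),
\]
and it is the identity on the quotients. The assertion follows from~\ref{K2}.
\end{proof}

\subsection{The Comparison Theorem}

\begin{theorem}
\label{the:main}
If~\(X\) is barycentric, then the map~\eqref{eq:map} is bijective for every \(\G\)-space~\(Y\).
\end{theorem}

We give the proof in Section~\ref{sec:scan}, after some consequences and examples.

\begin{corollary}
\label{cor:all}
Barycentric \(\G\)-spaces and equivalence classes of correspondences form a category, which is equivalent to the full subcategory of all commutative \(\G\)-\(\Cst\)-algebras in \(\KK^\G\). For arbitrary \(\G\)-spaces \(X\) and~\(Y\), there are bijections
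\[
\Cor^\G(\Omega X,\Omega Y)\cong\KK_0^\G\bigl(\CO(X),\CO(Y)\bigr),\qquad
\Cor^\G(\Omega X,Y)\cong\KK_1^\G\bigl(\CO(X),\CO(Y)\bigr).
\]
The first of these maps composition of correspondences to the Kasparov product.
\end{corollary}

\begin{proof}
By Theorem~\ref{the:main} and Lemma~\ref{lem:functor}, composition is well defined on equivalence classes, associative and unital, and \(\KK\) is a fully faithful functor. Proposition~\ref{pro:Omega} and Bott periodicity give the two bijections. They also show that any \(\CO(X)\) is \(\KK^\G\)-equivalent to \(\CO(\Omega(X\times\R))\).
\end{proof}

\begin{corollary}
Let~\(G\) be a second countable, locally compact group, and let \(X\) and~\(Y\) be \(G\)-spaces. Assume that the action on~\(X\) is proper or that~\(G\) has the Haagerup property. Let~\(Z\) be a second countable, locally compact, universal proper \(G\)-space and \(\G\defeq G\ltimes Z\). Then
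\[
\KK^G_0\bigl(\CO(X),\CO(Y)\bigr)\cong\Cor^\G\bigl(\Omega(X\times Z),\Omega(Y\times Z)\bigr).
\]
\end{corollary}

\begin{proof}
Under either assumption, the base change map from \(\KK^G(\CO(X),\CO(Y))\) to \(\KK^\G(\CO(X\times Z),\CO(Y\times Z))\) is bijective; see \cite[\S\S7--8]{MN}, which uses~\cite{HK} in the second case. Now apply Corollary~\ref{cor:all}.
\end{proof}

\begin{example}
\label{exa:sequence}
Theorem~\ref{the:main} fails without an assumption on~\(X\). Let~\(\G\) be trivial, \(Y\) a point, and \(X=\{0\}\cup\{1/n\mid n\ge1\}\). Total spaces of models are locally connected in this case, so that~\(b\) is locally constant. The class \(\xi\in\K_0(\A_M)\) lives on finitely many components of~\(M\). Thus correspondences only give finite sums of point classes, whereas \(\KK_0(\mathrm C(X),\C)\) is uncountable.
\end{example}

\begin{example}
\label{exa:closed}
Let \(\G=Z=[0,1]\) and \(X=\{0\}\). This space is barycentric. The group \(\KK_*^\G(\CO(X),\CO(Y))\) vanishes for \(Y=[0,1]\) and \(Y=(0,1]\), but not for \(Y=\{0\}\) (compare~\cite{Bauval}). Geometrically, a non-empty open subset of \(\abs P\times_ZY\) can map to~\(X\) only in the last case. So this functor of~\(Y\) is not half-exact. It therefore differs from E-theory, and it is not the \(\K\)-theory of a tensor product with a fixed dual of~\(X\).
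\end{example}

\subsection{Scanning a Kasparov cycle}
\label{sec:scan}

Let~\(X\) be barycentric. We first make some choices that depend only on~\(X\).

Let~\(h\) be a height function on~\(X\). Probability measures on small neighbourhoods of~\(x\) are close to~\(\delta_x\). So~\(X\) is covered by open sets~\(O\) such that every \(\mu\in\Prob(X)\) concentrated on~\(O\) belongs to~\(N\) and satisfies \(\abs{h(\bary\mu)-h(x)}\le1\) for all \(x\in O\). The space
\[
L\defeq\{(x,t)\in X\times\R\mid\abs{t-h(x)}\le1\}
\]
is proper over \(Z\times\R\). Apply Theorem~\ref{the:embedding}(a) to its covering by the sets \(L\cap(O\times\R)\). We get a patched vector bundle~\(\V\) over \(Z\times\R\) and a map \(\iota\colon L\to\V\). Write \(S\defeq\abs\V\), \(\A\defeq\A(\V)\) and \(\tau\defeq\tau_\V\).

For \(m=(z,t,r,v)\in S\) and \(x\in X_z\) with \((x,t)\in L\), let
\[
d(x,m)\defeq\max\Bigl\{\abs{t-h(x)},\ \sqrt{r^2+\norm{v-\iota(x,t)}^2}\Bigr\}.
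\]
This is continuous because the expression under the root is \(\varrho-2\operatorname{Re}\langle v,\iota\rangle+\norm\iota^2\). Let \(\Gamma\subseteq X\times_ZS\) be the closed subset where \(d\le1\). Define a continuous function~\(k\) on \(X\times_ZS\) by \(k\defeq1-d\) on~\(\Gamma\) and \(k\defeq0\) elsewhere. The projection \(\Gamma\to S\) is proper because~\(L\) is proper over \(Z\times\R\). The projection \(\Gamma\to X\) is proper because \(t\) and~\(\varrho\) remain bounded over compact subsets of~\(X\).

Let \(B_m\subseteq X_z\) be the fibre of~\(\Gamma\) over~\(m\). Its image under \(\iota({-},t)\) has diameter at most~\(2\). Hence any probability measure~\(\mu\) on~\(B_m\) belongs to~\(N\), and
\begin{equation}
\label{eq:height}
\abs{h(\bary\mu)-t}\le2.
\end{equation}
Let~\(R\) be the space of all such pairs \((m,\mu)\). It is closed in \(S\times_ZQ(X)\) because~\(\Gamma\) is closed and proper over~\(S\). Thus~\(R\) is a \(\G\)-space that is proper over~\(S\). Let \(\tilde\Gamma\defeq\Gamma\times_SR\).

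\begin{lemma}
\label{lem:homotopy}
The formula \(H_\lambda(x,m,\mu)\defeq\bary\bigl((1-\lambda)\delta_x+\lambda\mu\bigr)\) defines a proper \(\G\)-map \(\tilde\Gamma\times[0,1]\to X\).
\end{lemma}

\begin{proof}
The map factors through a map \(\tilde\Gamma\times[0,1]\to R\) between spaces that are proper over~\(S\). So it suffices to show that \(\bary\colon R\to X\) is proper. If \(\bary\mu\) stays in a compact set, then so does \((z,t)\) by~\eqref{eq:height}. The map~\(\iota\) is bounded on the part of~\(L\) over this compact set. Since \(B_m\ne\emptyset\), it follows that \(\varrho(m)\) is bounded. So~\(m\) stays in a compact set, and hence so does \((m,\mu)\).
\end{proof}

Let \(J\subseteq\CO(X)\otimes\A\) be the ideal of the open set \(\{k>0\}\subseteq\Gamma\). Define an equivariant, \(\CO(X)\)-linear \(^*\)-homomorphism \(\theta\colon\CO(X\times(-1,1)^2)\to J\) by
\[
\theta(a\otimes f_1\otimes f_2)\defeq a(x)\,f_1\bigl(t-h(x)\bigr)\,f_2\bigl(s\gamma+c(v-\iota(x,t))\bigr).
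\]
This does lie in~\(J\): near any \(w\in Z\times\R\), it is the image under a Bott map of the same expression for the bundle \(V_{I(w)}\). Applying~\(\theta\) to the Bott class of \((-1,1)^2\), we get a class in \(\KK^{\G\ltimes X}(\CO(X),J)\). If we first scale~\(\iota\) to zero and then~\(h\), we see that
\begin{equation}
\label{eq:Theta}
\text{its image in }\KK^{\G\ltimes X}\bigl(\CO(X),\CO(X)\otimes\A\bigr)\text{ is }1_X\otimes\tau.
\end{equation}
Fix a cycle \((\E_\Theta,F_\Theta)\) for this class, with~\(\E_\Theta\) a Hilbert \(J\)-module. By Lemma~\ref{lem:central} for the proper map \(\Gamma\to X\), it is a cycle for \(\KK^{\G\ltimes\Gamma}(\CO(\Gamma),J)\). We view it as a cycle
\[
\Theta\quad\text{for}\quad\KK^{\G\ltimes(X\times_ZS)}\bigl(\CO(\Gamma),\CO(X)\otimes\A\bigr).
\]

Now let~\(P\) be any model. Put \(Y'\defeq\abs P\times_ZY\) and \(D\defeq\A_P\otimes\CO(Y)\). Let \(\alpha=(\E,\varphi,F)\) be a cycle for \(\KK^\G(\CO(X),D)\). For \(y\in Y'\) over \(z\in Z\), we get a representation~\(\varphi_y\) of \(\CO(X_z)\) on the fibre~\(\E_y\). A \emph{weight} for~\(\alpha\) is a \(\G\)-map \(\nu\colon Y'\to Q(X)\) such that the support of~\(\nu_y\) contains the spectrum of~\(\varphi_y\) for all~\(y\).

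Weights exist. Let \((e_n)_{n\ge1}\) be dense in the unit ball of~\(\E\), and let \(\tr\colon D\to\CO(Y')\) be the product of the traces~\eqref{eq:trace}. Then
\[
\nu'_y(a)\defeq\sum_n2^{-n}\tr\langle e_n,\varphi(a)e_n\rangle(y)
\]
is a continuous family of measures, and the support of~\(\nu'_y\) is the spectrum of~\(\varphi_y\). Since~\(\varphi\) is equivariant, all measures \(g\cdot\nu'_{g^{-1}y}\) have this same support. Averaging them over~\(g\) gives a weight.

Given a weight~\(\nu\), let
\[
M_\nu\defeq\Bigl\{(y,m)\in Y'\times_ZS\Bigm|\int k(x,m)\,\mathrm d\nu_y(x)>0\Bigr\}.
\]
This is an invariant open subset of \(Y'\times_ZS\cong\abs{P\V}\times_ZY\). Normalising the measure \(k({-},m)\cdot\nu_y\) defines a \(\G\)-map \(M_\nu\to R\) over~\(S\). Let \(b_\nu\colon M_\nu\to X\) be its composite with~\(\bary\).

Form a Kasparov product \((\E',\varphi',F')\) of~\(\Theta\) and \(\alpha\otimes1_\A\) over \(\G\ltimes S\). It is a cycle for \(\KK^{\G\ltimes S}(\CO(\Gamma),D\otimes\A)\) on the module
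\[
\E'=\E_\Theta\otimes_{\CO(X)\otimes\A}(\E\otimes\A).
\]
Since~\(\E_\Theta\) is a Hilbert \(J\)-module, \(\E_\Theta\cdot k\) is dense in~\(\E_\Theta\). So the fibre of~\(\E'\) at \((y,m)\) vanishes whenever \(\varphi_y(k({-},m))=0\). By the definition of a weight, this happens for all \((y,m)\notin M_\nu\). Therefore, \(\E'\) is a Hilbert module over the ideal \(\A_{M_\nu}\).

This ideal is a \(\G\ltimes R\)-\(\Cst\)-algebra through the map \(M_\nu\to R\). Lemma~\ref{lem:central} for \(R\to S\) turns our cycle into a cycle
\[
\tilde\xi\quad\text{for}\quad\KK^{\G\ltimes R}\bigl(\CO(\tilde\Gamma),\A_{M_\nu}\bigr).
\]
Restrict it to \(\CO(X)\) along the proper map \(H_1\colon\tilde\Gamma\to R\to X\). Then \(\CO(X)\) acts through~\(b_\nu\), so that we get a class \(\xi_\nu\in\RK^0_{\G,X}(M_\nu)\). It is represented by \((\E',F')\), and it is independent of the choice of~\(F'\) by~\ref{K1}. The \emph{scan} of~\(\alpha\) is the correspondence
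\[
\Sc(\alpha)\defeq(P\V,M_\nu,b_\nu,\xi_\nu)
\]
from~\(X\) to~\(Y\).

\begin{lemma}
\label{lem:scan1}
The equivalence class of \(\Sc(\alpha)\) depends only on the class of~\(\alpha\) in \(\KK^\G(\CO(X),D)\).
\end{lemma}

\begin{proof}
Apply the construction to a homotopy of cycles, with \(Y\times[0,1]\) in place of~\(Y\). By~\ref{K1}, the result is a bordism between scans of its two ends. If \(\nu^0\) and~\(\nu^1\) are weights for the same cycle, then \((1-\lambda)\nu^0+\lambda\nu^1\) is a weight for the constant homotopy. So the choice of weight does not matter either.
\end{proof}

\begin{lemma}
\label{lem:scan2}
\(\Sc(\alpha)_*=\alpha\otimes\tau\) in \(\KK^\G(\CO(X),D\otimes\A)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:homotopy}, the restrictions of~\(\tilde\xi\) along \(H_1\) and~\(H_0\) have the same class in \(\KK^\G(\CO(X),\A_{M_\nu})\). The map~\(H_0\) is the projection \(\tilde\Gamma\to\Gamma\to X\). So the image of this class in \(\KK^\G(\CO(X),D\otimes\A)\) is the product of \(\alpha\otimes1_\A\) with the restriction of~\(\Theta\) to \(\CO(X)\). By~\eqref{eq:Theta}, this is \((\alpha\otimes1_\A)\circ(1_X\otimes\tau)=\alpha\otimes\tau\).
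\end{proof}

\begin{lemma}
\label{lem:scan3}
Any correspondence \(\Psi=(P,M,b,\xi)\) is equivalent to \(\Sc(\Psi_*)\).
\end{lemma}

\begin{proof}
Represent~\(\xi\) by a cycle \((\E,F)\). Viewed as a cycle over~\(D\), it represents~\(\Psi_*\). Choose an invariant continuous function \(u\colon Y'\to[0,1]\) that is non-zero exactly on~\(M\). Then \(\nu_y\defeq u(y)\delta_{b(y)}\), extended by zero outside~\(M\), is a weight. For this weight,
\[
M_\nu=\{(y,m)\in M\times_ZS\mid k(b(y),m)>0\},\qquad b_\nu(y,m)=b(y).
\]

Both \(\Theta\) and \(\xi\otimes1_\A\) are cycles over \(\G\ltimes(X\times_ZS)\). We may form their product over this groupoid, since by~\ref{K1} it is then also a product over \(\G\ltimes S\). The action of \(\CO(X)\) on~\(\E'\) through \(\Gamma\to X\) now coincides with the action through~\(b_\nu\). So~\eqref{eq:Theta} shows that the image of~\(\xi_\nu\) in \(\RK^0_{\G,X}(M\times_ZS)\) is
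\[
(\xi\otimes1_\A)\circ(1_X\otimes\tau)=\xi\otimes\tau,
\]
where the product is taken over \(\G\ltimes X\). By Example~\ref{exa:enlarge}, the scan is bordant to a Thom modification of~\(\Psi\) along~\(\V\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
Let \(\alpha\in\KK_0^\G(\CO(X),\CO(Y))\). Lemma~\ref{lem:scan2} for the empty model~\(P\) gives \(\KK(\Sc(\alpha))=\alpha\). So~\eqref{eq:map} is surjective.

Suppose that \(\KK(\Psi)=\KK(\Psi')\). After Thom modifications, we may assume that \(\Psi\) and~\(\Psi'\) have the same model. Then \(\Psi_*=\Psi'_*\). Lemmas \ref{lem:scan3} and~\ref{lem:scan1} give
\[
\Psi\sim\Sc(\Psi_*)\sim\Sc(\Psi'_*)\sim\Psi'.\qedhere
\]
\end{proof}

\section{Patched vector bundles and index theory}
\label{sec:index}

Let \(f\colon X\to Y\) be an equivariant, \(\K\)-oriented, smooth submersion. Replacing~\(\G\) by \(\G\ltimes Y\), we may assume that \(Y=Z\). Replacing~\(X\) by \(X\times\R\) if necessary, we may assume that the fibres have even dimension. The Dirac operators along the fibres define \(D_f\in\KK_0^\G(\CO(X),\one)\). We are going to construct a topological class~\(f!\) in the same group. For a family without \(\K\)-orientation, one applies this to the total space of the vertical tangent bundle~\(\T X\), as usual.

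\subsection{The topological index}

\begin{definition}
Let~\(X\) be a smooth \(\G\ltimes W\)-manifold and~\(\V\) a patched vector bundle over~\(W\). A fibrewise smooth map \(\iota\colon X\to\V\) with injective derivative is a \emph{tubular embedding} if, over each \(w\in W\), the map \((x,n)\mapsto\iota(x)+n\) is an injective local diffeomorphism on the set of normal vectors \(n\in\V_w\) with \(\norm n<1\).
\end{definition}

Normal vectors are taken for the real part of the inner product. We identify \(\T_xX\) with a real subspace of~\(\V_w\) and give it the induced metric.

\begin{corollary}
\label{cor:tubular}
Let~\(X\) be any smooth \(\G\)-manifold and~\(h\) a height function on it. Then
\[
X'\defeq\{(x,t)\in X\times\R\mid\abs{t-h(x)}<1\}\cong X\times(-1,1)
\]
has a tubular embedding into a patched vector bundle over \(W=Z\times\R\). If~\(X\) is proper over~\(Z\), then~\(X\) itself has a tubular embedding into a patched vector bundle over~\(Z\).
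\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:embedding}(b) to the subset \(L=\{\abs{t-h(x)}\le1\}\) of \(X\times\R\), or to \(L=X\) in the second case. Near each point of the base, \(\iota\) takes values in an ordinary vector bundle. Since~\(L\) is proper over the base, the inverse function theorem gives a tubular radius along~\(L\) that is locally bounded below. So there is an invariant continuous function \(\varepsilon>0\) on the base that is smaller than this radius. Replace~\(\iota\) by \(\iota/\varepsilon\).
\end{proof}

Let \(\iota\colon X\to\V\) be a tubular embedding of a \(\K\)-oriented smooth \(\G\ltimes W\)-manifold of even dimension. Its \emph{tubular neighbourhood} is
\[
M_\iota\defeq\{(w,r,\iota(x)+n)\mid x\in X_w,\ n\perp\T_xX,\ r^2+\norm n^2<1\}\subseteq\abs\V.
\]
Near \(w\in W\), this is the preimage of an ordinary tubular neighbourhood under the continuous map to \([0,\infty)\times\abs{V_{I(w)}}\) that absorbs the remaining components of~\(v\) into~\(r\). Hence \(M_\iota\) is open and the projection \(M_\iota\to X\) is continuous.

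Let~\(\Sigma\) be the graded spinor bundle that defines the Thom class of~\(\T X\). Thus \(\End\Sigma\) is the complex Clifford bundle \(\Cl(\T X)\), and the grading of~\(\Sigma\) is an even element~\(\omega\) of \(\Cl(\T X)\) that anticommutes with~\(\T X\). The map~\(c\) extends to a representation of \(\Cl(\T_xX)\) on~\(\Lambda\V_w\). For a normal vector~\(n\), the operator \(c(\omega)(s\gamma+c(n))\) is self-adjoint, has square \(s^2+\norm n^2\), and commutes with \(c(\T_xX)\). So we get an equivariant \(^*\)-homomorphism
\begin{gather*}
\Th\colon\CO\bigl(X\times(-1,1),\Cl(\T X)\bigr)\to\A(\V)|_{M_\iota},\\
\Th(a\otimes g)\bigl(s,\iota(x)+n\bigr)\defeq c\bigl(a(x)\bigr)\,g\bigl(c(\omega)(s\gamma+c(n))\bigr).
\end{gather*}
The formula is compatible with Bott maps by~\eqref{eq:C}, so that it does define elements of \(\A(\V)\). This is the Thom homomorphism of the normal bundle of~\(\iota\).

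Now compose the Morita equivalence given by~\(\Sigma\), the map~\(\Th\), the inclusion of the ideal of~\(M_\iota\), and the inverse of the Thom isomorphism~\(\beta\) in Theorem~\ref{the:Thom}. After removing the suspension, we obtain
\[
\iota!\in\KK_0^{\G\ltimes W}\bigl(\CO(X),\CO(W)\bigr).
\]

\begin{definition}
Let \(f\colon X\to Z\) be as at the beginning of this section, and let~\(\iota\) be a tubular embedding of \(X'\cong X\times(-1,1)\) as in Corollary~\ref{cor:tubular}. The \emph{topological index} \(f!\in\KK^\G_0(\CO(X),\one)\) is the desuspension of the image of~\(\iota!\) in \(\KK^\G_0(\CO(X\times(-1,1)),\CO(Z\times\R))\).
\end{definition}

In other words, \(f!\) is the class of the correspondence formed by the tubular neighbourhood, its projection to~\(X\), and the Thom class of the normal bundle. No differential operator enters its definition.

\subsection{The Index Theorem}

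\begin{theorem}
\label{the:index}
We have \(f!=D_f\) for every equivariant \(\K\)-oriented smooth submersion~\(f\). In particular, \(f!\) is independent of all choices.
\end{theorem}

\begin{proof}
It suffices to prove that \(\iota!\) is the Dirac class~\(D\) for any tubular embedding~\(\iota\) of a \(\K\)-oriented, even-dimensional \(\G\ltimes W\)-manifold. Indeed, the Dirac class of~\(X'\) over \(Z\times\R\) is the restriction of \(D_f\otimes1_\R\) to the open subset \(X'\subseteq X\times\R\), and this subset is isotopic to \(X\times(-1,1)\). So we write~\(X\) for the source of~\(\iota\), and we take all tensor products over~\(W\).

Let \(\Delta!\in\KK_0^{\G\ltimes W}(\CO(X),\CO(X\times_WX))\) be the wrong-way class of the diagonal, that is, the Thom class of~\(\T X\) followed by a tubular neighbourhood. It is invariant under the flip of \(X\times_WX\). To see this, use a tubular neighbourhood of the form \(\eta\mapsto(\exp(-\eta),\exp\eta)\). The flip then replaces \(c(\eta)\) by \(-c(\eta)\), and these operators are conjugate by~\(\omega\). The functoriality of analytic wrong-way maps \cite[Theorem 6.1]{EMemb}, applied to the diagonal and the first projection, gives
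\begin{equation}
\label{eq:diagD}
(1_X\otimes D)\circ\Delta!=1_X.
\end{equation}
We claim that also
\begin{equation}
\label{eq:diagtop}
(1_X\otimes\iota!)\circ\Delta!=1_X.
\end{equation}
These two equations and the flip invariance imply the theorem:
\[
\iota!=(\iota!\otimes D)\circ\Delta!=(D\otimes\iota!)\circ\Delta!=D.
\]

It remains to prove~\eqref{eq:diagtop}. For \((x,x')\in X\times_WX\), let \(\eta(x,x')\) be the orthogonal projection of \(\iota(x')-\iota(x)\) onto \(\T_{x'}X\). Along the diagonal, its derivative in~\(x'\) is the identity. So there is an invariant open neighbourhood~\(O\) of the diagonal on which~\(\eta\) vanishes only on the diagonal, and \(\Delta!\) is represented by the operator \(c(\eta)\) on~\(\Sigma_{x'}\) over~\(O\). Here \(\CO(X)\) acts through the first coordinate~\(x\).

The product of~\(\Delta!\) with~\([s]\), transported by the Morita equivalence, is the class of the section \(s\omega+\eta\) of \(\Cl(\T_{x'}X)\). The homomorphism \(1_X\otimes\Th\) maps this section to
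\[
c(\omega)^2\bigl(s\gamma+c(n)\bigr)+c(\eta)=s\gamma+c(n+\eta)
\qquad\text{at }v=\iota(x')+n.
\]
Consider the vectors
\[
u_\lambda\defeq(1-\lambda)(n+\eta)+\lambda\bigl(v-\iota(x)\bigr),\qquad\lambda\in[0,1].
\]
The difference \(u_\lambda-v\) depends only on \(x\), \(x'\) and~\(\lambda\), and near \(w\in W\) it lies in~\(V_{I(w)}\). So \(s\gamma+c(u_\lambda)\) is a continuous section of \(\CO(X)\otimes\A(\V)\) over the open set under consideration. The component of~\(u_\lambda\) in \(\T_{x'}X\) is~\(\eta\) for all~\(\lambda\). Hence \(u_\lambda=0\) forces \(x=x'\) and then \(n=0\). Thus the zero set of the section does not depend on~\(\lambda\), and it is proper over~\(X\).

Our class is therefore \([s\gamma+c(v-\iota(x))]\). This section is defined on all of \(X\times_W\abs\V\) and has no further zeros there. Scaling~\(\iota\) to zero, we get \([s\gamma+c(v)]=1_X\otimes(\beta\circ[s])\). Applying~\(\beta^{-1}\) gives~\eqref{eq:diagtop}.
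\end{proof}

We end with the two situations in which~\cite{EMemb} could not define a topological index.

\begin{example}
\label{exa:torus}
Let~\(\G\) be the bundle of two-dimensional tori over the circle~\(Z\) with monodromy \(\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)\). Let \(X=\G\) with the translation action and an invariant fibrewise complex structure. The tori act trivially on all \(\G\)-vector bundles over~\(Z\) \cite[Example 3.4]{EMemb}. Every correspondence from~\(X\) to~\(Z\) in the sense of~\cite{EMcor} is equivalent to one whose middle space is open in such a bundle. That space maps to the free \(\G\)-space~\(X\) and must be empty. So all these correspondences have class zero, whereas \(D_f\ne0\) by~\eqref{eq:diagD}.

Cover the circle by two arcs. Over each of them, \(\G\) is a trivial bundle of tori, and~\(X\) embeds equivariantly into~\(\C^2\) as the standard torus. These two patches, with cut-off functions and a rescaling, give a tubular embedding of~\(X\). The patched bundle has rank~\(4\) on the overlaps and rank~\(2\) elsewhere. By the proof of Theorem~\ref{the:index}, the resulting class~\(\iota!\) is the class of the fibrewise Dolbeault operator.
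\end{example}

\begin{example}
Let~\(\G\) be the circle group~\(\mathbb T\), and let \(X=\bigsqcup_{n\ge1}\mathbb T/(\Z/n)\). This manifold embeds into no finite-dimensional representation. Let \(h=3n\) on the \(n\)th component. Take the patches \(U_n=(3n-2,3n+2)\subseteq\R\), with \(V_n\) the character \(g\mapsto g^n\). Embedding the \(n\)th component as a large circle in~\(V_n\) gives a tubular embedding of~\(X'\). Only finitely many representations are needed near each \(t\in\R\), although infinitely many are needed in total.
\end{example}

\end{document}
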